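# Randomness Extraction from Santha–Vazirani Sources with Budgeted and Partially Informed Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized Santha–Vazirani source is produced by an adversary who repeatedly chooses one of finitely many dice and rolls it. If he is unrestricted, it is known when an almost unbiased bit can be extracted deterministically. Beigi, Etesami and Gohari asked what happens if (i) dice have costs and the adversary has a budget, or (ii) he has only noisy or partial access to past outcomes. We answer both questions with one criterion: extraction is possible when the budget cannot pay for $n$ rolls of an explicit set of *slow* dice, and impossible when it can. The criterion covers any number of resources and budgets of any size, and is tight up to a factor $1+\delta$ in the budget. We derive exact classifications for three cases. For one resource with a sublinear budget $b(n)$, extraction is possible if and only if a polynomial-time computable depth $k$ is finite and $b(n)=o(n^{1/2^k})$. Every $k$ occurs, and $k=1$ contains the square-root threshold of Lichtenstein, Linial and Saks. For one resource with budget $\beta n$, we decide every $\beta$, including the critical one. Without costs, the only dice that matter are those whose outcome the adversary learns with certainty.

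## 1. Introduction

**Adversarial dice.** Santha and Vazirani [SV86] showed that no function extracts an almost unbiased bit from $n$ coin tosses if an adversary chooses adaptively between a slightly heads-biased and a slightly tails-biased coin. Beigi, Etesami and Gohari [BEG17] replaced the coins by an arbitrary finite set of dice and found that extraction is then sometimes possible. Beigi, Bogdanov, Etesami and Guo [BBEG18] characterized the extractable sets of dice.

**Two restrictions.** These results concern an adversary who may roll any die as often as he likes and who sees every outcome. Section 4 of [BEG17] proposes two ways of weakening him. One attaches costs to the dice, limiting how often they can be used. The other gives him only noisy or partial access to earlier outcomes. To our knowledge, neither model has been classified.

**Our problem.** We impose both restrictions together. Each roll consumes a vector of resources, and the total must stay within a budget. Each roll produces a face, which goes to the extractor, and a correlated signal, which is all that the adversary sees. We ask whether the bias of the best one-bit extractor tends to zero.

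**Illustrative examples.**

- A fair coin is free, and dictating the outcome costs one unit. This is the source of Lichtenstein, Linial and Saks [LLS89], for which the critical budget has order $\sqrt n$.
- The adversary has a fair coin, which he sees perfectly, and two oppositely biased coins, which he sees through noise. Majority fails, since he can always use a biased coin. Parity fails, since he can use the fair coin until the last round. We show that a bit can nevertheless be extracted.
- There are three free dice on four faces from which a bit can be extracted if $o(n^{1/4})$ outcomes are dictated, but not if $\gamma n^{1/4}$ are, for any $\gamma>0$ (Example 2.1).

**Our contributions.**

- *A general criterion.* We give a linear program over the frequencies of dice. If it is infeasible, an extractor exists. If it is feasible, every extractor can be attacked (Theorem 3.1).
- *Partial information.* Without costs, dice that leave the adversary any uncertainty about their outcome can be ignored (Corollary 6.1).
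- *Sublinear budgets.* The criterion is exact for any number of resources (Corollary 6.3). For one resource, the possible thresholds are precisely $n,n^{1/2},n^{1/4},\dots$ (Theorem 6.4).
- *Linear budgets.* For one resource we classify the budget $\beta n$ for every $\beta$ (Theorem 7.1). At the critical rate the adversary can overspend early and repay later, which calls for a further construction.

**Technical contributions.** Our extractors are stopped random walks. This idea comes from [BEG17], and the idea of adding mean-zero functions at widely separated scales comes from [BBEG18]. We tie the scales to the number of times each die can be afforded, and prove that the resulting loss is unavoidable. Against partial information we multiply each step by a sign that depends on the whole past, so that an adversary who has lost track of the past cannot steer the walk. Our attack refines the backward inductions of [BEG17, BBEG18]. It uses expensive dice with small, variance-dependent probabilities, in the spirit of attacks on coin-flipping protocols [HK20].

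**Related work.** Dodis [Dod01] combined Santha–Vazirani bias with a bounded number of dictated bits. In collective coin flipping, roughly $\sqrt n$ adaptive corruptions suffice to bias any protocol [KKR18, HK20], and majority withstands $o(\sqrt n)$. There the uncorrupted behaviour is fixed. Here the adversary also chooses among free dice, which is what produces thresholds below $\sqrt n$. Bentov, Gabizon and Zuckerman [BGZ16] study budget-limited adversaries for a particular randomness beacon. Adversaries with noisy observations appear in source coding [PCS11]. Sources with little memory, a different restriction on information, are treated in [KRVZ11].

## 2. Preliminaries

### 2.1 Basic definitions

**Types and strategies.** A *type* consists of finite sets $F$ of faces, $Y$ of signals and $D$ of dice. Each die $d$ is a distribution $P_d$ on $F\times Y$, with marginal $p_d$ on $F$. We write $\mathbb E_d g=\sum_x p_d(x)g(x)$. The support of $p_d$ is $\operatorname{supp}d$, and $\operatorname{supp}H$ is the union of the supports of the dice in $H$. The norm $\|\cdot\|$ is the maximum norm.

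In round $t=1,\dots,n$ the adversary chooses a die $d_t$, and $(x_t,y_t)$ is drawn from $P_{d_t}$. His choice may depend on private coins and on his *view* $(d_1,y_1,\dots,d_{t-1},y_{t-1})$.

A die is *transparent* if each of its signals occurs with at most one face, and *opaque* otherwise. The set of transparent dice is $T$. The sources of [BEG17, BBEG18] are those with $T=D$.

**Pinned faces.** A set $H\subseteq T$ *pins* a face $x$ if the indicator $\mathbf 1_x$ lies in the linear span of $\{p_d:d\in H\}$. Put
$$\operatorname{cl}(H)=\{d\in T: H\text{ pins every face of }\operatorname{supp}d\}.$$
This operator is monotone and $\operatorname{cl}(\emptyset)=\emptyset$. It need not satisfy $H\subseteq\operatorname{cl}(H)$. We use two facts from linear algebra.

- **(F1)** For each $H$ there is $\varphi_H:F\to[-1,1]$ such that $\mathbb E_d\varphi_H=0$ for all $d\in H$, and $\varphi_H$ vanishes exactly on the faces pinned by $H$. Indeed, take a generic vector orthogonal to the span. We fix one such function for each $H$.
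- **(F2)** There is $\Gamma\ge1$, depending only on the type, such that $|g(x)|\le\Gamma\max_{d\in H}|\mathbb E_dg|$ whenever $H$ pins $x$, for every $g:F\to\mathbb R$.

**Core and depth.** The sequence $T\supseteq\operatorname{cl}(T)\supseteq\operatorname{cl}^2(T)\supseteq\cdots$ stabilizes at a set $K$, the *core*, after at most $|T|-|K|$ steps. We have $K=\operatorname{cl}(K)$, and $K$ contains every $H$ with $H\subseteq\operatorname{cl}(H)$.

For $H\subseteq T$ let $H^0=H$ and $H^{i+1}=H\cap\operatorname{cl}(H^i)$. These sets decrease. The *depth* of $H$ is the least $i$ with $H^i=\emptyset$, or $\infty$ if there is none. A finite depth is at most $|H|$. If the depth is infinite, the sets stabilize at a nonempty $H^\infty\subseteq\operatorname{cl}(H^\infty)$. For rational data, cores and depths can be computed in polynomial time by Gaussian elimination.

### 2.2 Problem statement

Let $c:D\to\mathbb R_{\ge0}^m$ be a cost function and $B\in\mathbb R_{\ge0}^m$ a budget. A die is *free* if $c(d)=0$. A strategy is *admissible* if $\sum_{t\le n}c(d_t)\le B$ componentwise with probability one. Separate limits on the number of uses of each die correspond to one resource per die. Define
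$$\operatorname{err}(n,B)=\min_{f:F^n\to\{-1,1\}}\ \max_{\sigma\text{ admissible}}\ |\mathbb E^\sigma f(x_1,\dots,x_n)|,$$
with value $0$ if no strategy is admissible. A sequence of budgets $B(n)$ *permits extraction* if $\operatorname{err}(n,B(n))\to0$.

An admissible strategy is a mixture of deterministic admissible strategies. When analysing extractors, we therefore assume that the strategy is deterministic.

**Example 2.1 (Running example).** The faces are $\pm1,\pm2$, and all dice are transparent. The die $a$ is uniform on $\{+2,-2\}$. The die $a^\pm$ shows $+1$ and $-1$ with probability $1/4$ each, and $\pm2$ with probability $1/2$. These three dice are free. For each face there is also a die of cost $1$ that always shows that face.

The core is all of $D$. The free dice pin $\pm2$ but not $\pm1$, and $a$ alone pins nothing. So the set of free dice has depth $2$. △

## 3. Solution

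### 3.1 Previous results

For $T=D$ and no costs, [BBEG18, Theorem 1] states that extraction is possible if and only if the *hereditary nonzero kernel* condition holds. This condition requires every nonempty set of dice to admit a function that has mean zero under each of them and is not identically zero on their joint support. In our notation it says that $K=\emptyset$. Our proofs do not rely on this theorem.

### 3.2 Our criterion

The *quota* of a die is
$$q_d=\min\big(\{n\}\cup\{B_i/c(d)_i: c(d)_i>0\}\big).$$
No admissible strategy rolls $d$ more than $q_d$ times, and $q_d\,c(d)\le B$.

Let $J=|D|+1$. Given sets $Q_1\subseteq\dots\subseteq Q_{J-1}\subseteq T$, define
$$S_J=T,\qquad S_j=\operatorname{cl}(S_{j+1}\cap Q_j)\quad(j=J-1,\dots,1).\tag{1}$$
Monotonicity and downward induction give $S_1\subseteq\dots\subseteq S_J$. For a parameter $\gamma\in(0,1]$ we use
$$Q_j=\{d\in T: q_d\ge\gamma\, n^{1/2^j}\},\tag{2}$$
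and call the dice in $S_1$ *slow*. The system $L(\lambda)$ has variables $\pi_d\ge0$ for $d\in S_1$ and constraints
$$\sum_{d\in S_1}\pi_d=1,\qquad n\sum_{d\in S_1}\pi_d\,c(d)\le\lambda B .$$

**Theorem 3.1.** *For every type there is a constant $C$ with the following property. For all $\gamma,\delta\in(0,1]$ there is $n_0$ such that, for all $n\ge n_0$, all cost functions and all budgets:*

1. *If $L(1+\delta)$ has no solution, then $\operatorname{err}(n,B)\le C(\sqrt\gamma+\gamma/\delta)$.*
2. *If $L(1-\delta)$ has a solution, then $\operatorname{err}(n,B)\ge(\gamma\delta)^2/C$.*

### 3.3 Proof overview

**The first point.** The extractor adds up steps $\psi(x_t)$ until the sum leaves $(-1,1)$. A die is harmless if its drift is small compared with its second moment, or if it cannot be afforded often enough for its drift to add up. Recursion (1) tells us where steps of order $n^{-1/2^j}$ can be placed so that every transparent die is harmless. Dice outside $S_1$ then receive steps of order at least $n^{-1/2}$. The budget forces a linear number of rolls outside $S_1$, so the walk finishes. Opaque dice are handled by masking.

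**The second point.** The adversary follows a schedule of slow dice. Whenever the next roll matters to the extractor, recursion (1) supplies another die that shifts the expected output and that he can afford to use occasionally.

**Example 3.2 (Running example).** Take $\psi(\pm1)=\pm\Lambda n^{-1/4}$ and $\psi(\pm2)=\pm\Lambda n^{-1/2}$, with $\Lambda$ large. The steps on $\pm2$ must be this large for the walk to finish when only $a$ is rolled. They give $a^\pm$ a drift of order $n^{-1/2}$, which the steps on $\pm1$ outweigh in second moment. A dictated face now moves the walk by up to $\Lambda n^{-1/4}$.

Correspondingly, $S_1=\emptyset$ if $B<\gamma n^{1/4}$, and $a\in S_1$ if $B\ge\gamma n^{1/4}$. △

## 4. Proof of Theorem 3.1: Infeasibility induces an extractor

### 4.1 Step functions

**Lemma 4.1.** *There are constants $C_1,N_0$, depending only on the type, such that the following holds. Let $Q_1\subseteq\dots\subseteq Q_{J-1}\subseteq T$ be arbitrary, define $S_j$ by (1), and let $\Lambda\ge1$ and $N\ge N_0$. Then there is $\psi:F\to\mathbb R$ such that:*

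1. *$\|\psi\|\le2\Lambda N^{-1/2^{J-1}}$, and $\psi$ vanishes on $\operatorname{supp}S_1$.*
2. *For every $d\in S_{j+1}\setminus S_j$,*
$$\mathbb E_d\psi^2\ge\frac{\Lambda^2}{C_1N},\qquad |\mathbb E_d\psi|\le\frac{C_1}{\Lambda}\,\mathbb E_d\psi^2+\mathbf 1[d\notin Q_j]\,\Lambda N^{-1/2^j}.$$

*Proof.* Put $s_j=N^{-1/2^j}$, $\varphi_j=\varphi_{S_{j+1}\cap Q_j}$ and $\psi=\Lambda\sum_{j=1}^{J-1}s_j\varphi_j$. Since $s_{j-1}=s_j^2$, for large $N$ we have $\sum_{i<j}s_i\le2s_j^2\le s_j$. By (F1), $\varphi_i$ vanishes on $\operatorname{supp}S_i$. This proves the first point.

Let $d\in S_{j+1}\setminus S_j$. Every $\varphi_i$ with $i>j$ vanishes on $\operatorname{supp}d$, so
$$|\psi-\Lambda s_j\varphi_j|\le2\Lambda s_j^2\quad\text{on }\operatorname{supp}d.$$
As $d\notin S_j$, the function $\varphi_j$ is nonzero somewhere on $\operatorname{supp}d$. Hence $\mathbb E_d\varphi_j^2\ge a$ for a constant $a>0$ depending only on the type. For large $N$ it follows that
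$$\mathbb E_d\psi^2\ge a\Lambda^2s_j^2/4\ge a\Lambda^2/(4N).$$
Finally, $\mathbb E_d\varphi_j=0$ if $d\in Q_j$, and $|\mathbb E_d\varphi_j|\le1$ in any case. So $C_1=8/a$ works. ∎

### 4.2 Bounded walks

Fix a deterministic strategy, and let $\mathcal F_t$ be generated by all faces and signals of the first $t$ rounds. For an adapted process $X$ with $X_0=0$, put
$$\Delta(X)=\mathbb E\sum_{t\le n}\big|\mathbb E[X_t-X_{t-1}\mid\mathcal F_{t-1}]\big|,\qquad V(X)=\mathbb E\sum_{t\le n}(X_t-X_{t-1})^2 .$$
If $|X_t|\le R$ always, telescoping $X_t$ and $X_t^2$ gives
$$|\mathbb EX_n|\le\Delta(X),\qquad|\mathbb EX_n^2-V(X)|\le2R\,\Delta(X).\tag{3}$$

**Lemma 4.2.** *Let $X_t=\sum_{s\le t}\xi_s\psi(x_s)$, where $\xi_s\in\{-1,0,1\}$ is $\mathcal F_{s-1}$-measurable, and suppose that $|X_t|\le R$ always. Suppose also that $|\mathbb E_d\psi|\le\alpha\,\mathbb E_d\psi^2+e_d$ for all dice, where $e_d\ge0$ and $0\le\alpha\le1/(4R)$. With $A=\mathbb E\sum_s|\xi_s|e_{d_s}$, we have*
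$$V(X)\le2R^2+4RA,\qquad\Delta(X)\le\alpha V(X)+A .$$

*Proof.* We have $V(X)=\mathbb E\sum_s|\xi_s|\,\mathbb E_{d_s}\psi^2$, which gives the second inequality. By (3), $V(X)\le R^2+2R\Delta(X)\le R^2+V(X)/2+2RA$. ∎

### 4.3 Masking

Given a view $\omega=(d_1,y_1,\dots,d_t,y_t)$, the faces $x_1,\dots,x_t$ have the product distribution $P_\omega=\prod_sP_{d_s}(\cdot\mid y_s)$, whatever the strategy. Call $\omega$ *blind* if $\max_xP_\omega(x)\le n^{-6}$. Every extension of a blind view is blind.

A *walk rule* with step bound $\eta\le1$ specifies a function $g_t:F\to[-\eta,\eta]$ for each round $t$. This function may depend on $x_1,\dots,x_{t-1}$ and on signs $h_1,\dots,h_{t-1}$. The walk is
$$Z_0=0,\qquad Z_t=Z_{t-1}+h_t\,g_t(x_t),$$
and we require $g_t=0$ if $|Z_{t-1}|\ge1$. The signs will be given by *masks* $h_t:F^{t-1}\to\{-1,1\}$.

Let $\tau$ be the first time at which $|Z_t|\ge1$ or the view is blind, with $\tau=n$ if neither happens. Let $U$ be the event that $|Z_n|<1$ and the final view is not blind. On $U$ we have $\tau=n$.

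**Lemma 4.3.** *Let $n$ be large in terms of the type. For every walk rule there are masks and a function $f:F^n\to\{-1,1\}$ such that, for every strategy,*
$$|\mathbb Ef|\le|\mathbb EZ_\tau|+2\,\mathbb P(U)+\eta+2/n .$$
*Moreover, the expected number of opaque rolls up to time $\tau$ is $O(\log n)$.*

*Proof.* We choose the masks in order. Once $h_1,\dots,h_{t-1}$ are fixed, $g_t$ depends only on the prefix $x\in F^{t-1}$, and we denote it by $g_t^x$. We want
$$\Big|\sum_{x\in F^{t-1}}P_\omega(x)\,h_t(x)\,\mathbb E_dg_t^x\Big|\le n^{-2}\tag{4}$$
for every blind view $\omega$ of length $t-1$ and every die $d$.

Choose the signs $h_t(x)$ independently and uniformly. Since $\sum_xP_\omega(x)^2\le n^{-6}$, Hoeffding's inequality bounds the failure probability for one pair $(\omega,d)$ by $2e^{-n^2/2}$. There are at most $|D|(|D||Y|)^n$ pairs, so a suitable $h_t$ exists.

Let $\bar Z$ be $Z_n$ truncated to $[-1,1]$. Choose the values $f(x)\in\{-1,1\}$ independently with means $\bar Z(x)$. The same argument gives a choice with
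$$\Big|\sum_xP_\omega(x)\big(f(x)-\bar Z(x)\big)\Big|\le n^{-2}$$
for all blind views of length $n$, and with $f=\bar Z$ wherever $|Z_n|\ge1$. Hence $|\mathbb Ef-\mathbb EZ_n|\le n^{-2}+2\mathbb P(U)+\eta$.

Next, $Z_n-Z_\tau$ is the sum of the increments made in rounds that start with a blind view. Condition each increment on that view, which determines the die rolled. Then (4) gives $|\mathbb E(Z_n-Z_\tau)|\le1/n$, and the first claim follows.

For the second claim, consider
$$-\ln\max_xP_\omega(x)=\sum_s-\ln\max_xP_{d_s}(x\mid y_s).$$
Each summand lies in $[0,\ln|F|]$. When an opaque die is rolled, the conditional expectation of the summand is at least a positive constant. At time $\tau$ the sum is at most $6\ln n+\ln|F|$. ∎

**Remark 4.4.** If $T=D$, no view is blind. We can then take $h_t=1$ and let $f$ be the sign of $Z_n$, so the extractor is explicit.

### 4.4 Proof of the first point

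Since $\operatorname{err}\le1$, we may assume that $C_1\sqrt\gamma\le1/8$. In this proof, constants in $O(\cdot)$ depend only on the type. Terms $o(1)$ tend to zero for fixed $\gamma,\delta$, uniformly over costs, budgets and admissible strategies.

Take $\psi$ from Lemma 4.1 with the sets (2), $N=n$ and $\Lambda=\gamma^{-1/2}$. Then $\|\psi\|\log n=o(1)$. Use the rule $g_t=\psi$ while $|Z_{t-1}|<1$, and take the masks and $f$ from Lemma 4.3.

Let $X$ be $Z$ stopped at $\tau$. We apply Lemma 4.2 with $R=2$, $\alpha=C_1\sqrt\gamma$ and the following values $e_d$.

- For opaque $d$, let $e_d=\|\psi\|$. By Lemma 4.3 these dice contribute $o(1)$ to $A$.
- For $d\in S_{j+1}\setminus(S_j\cup Q_j)$, let $e_d=\Lambda n^{-1/2^j}$. Such a die is rolled fewer than $\gamma n^{1/2^j}$ times, so it contributes at most $\gamma\Lambda=\sqrt\gamma$.
- For all other dice, let $e_d=0$.

Thus $A\le|D|\sqrt\gamma+o(1)$. We obtain $V(X)=O(1)$ and, by (3), $|\mathbb EZ_\tau|=O(\sqrt\gamma)+o(1)$.

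It remains to bound $\mathbb P(U)$. If an admissible play contained at least $n/(1+\delta)$ slow rolls, their relative frequencies would solve $L(1+\delta)$. So every admissible play has at least $\delta n/2$ rolls outside $S_1$. By Markov's inequality, with probability $1-o(1)$ at most $\delta n/4$ rolls up to time $\tau$ are opaque. When this holds and $U$ occurs, the walk runs for all $n$ rounds, and at least $\delta n/4$ of them use a die of $T\setminus S_1$. Lemma 4.1 therefore gives
$$V(X)\ge\big(\mathbb P(U)-o(1)\big)\cdot\frac{\delta n}{4}\cdot\frac{1}{C_1\gamma n}.$$
Hence $\mathbb P(U)=O(\gamma/\delta)+o(1)$. Lemma 4.3 now yields the claim, with the terms $o(1)$ absorbed into $\sqrt\gamma$ for $n\ge n_0$. ∎

## 5. Proof of Theorem 3.1: A solution induces an attack

Let $\pi$ solve $L(1-\delta)$, and let $f:F^n\to\{-1,1\}$ be arbitrary. The attack uses only transparent dice, so the adversary always knows the past faces.

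First we round $\pi$ to a schedule $d_1^*,\dots,d_n^*\in S_1$. Choose $d_0$ with $\pi_{d_0}\ge1/|D|$. Use every other slow die $\lfloor n\pi_d\rfloor$ times, and $d_0$ in the remaining rounds. Since $c(d_0)\le|D|B/n$, for large $n$ the schedule costs at most
$$(1-\delta)B+|D|^2B/n\le(1-\delta/2)B.$$

### 5.1 Finding an affordable die

**Lemma 5.1.** *Let $d^*\in S_1$ and $g:F\to[-2,2]$, and suppose that $v:=\mathbb E_{d^*}g^2>1/(2n)$. Then some $d\in T$ satisfies $q_d\ge\gamma n^{1/2^{J-1}}$ and*
$$2\Gamma\,|\mathbb E_dg|\ge\max\{\mathbb E_dg^2,\ v,\ \gamma/q_d\}.$$

*Proof.* Let $a_j$ be the maximum of $|g|$ on $\operatorname{supp}S_j$, so that $\sqrt v\le a_1\le\dots\le a_J\le2$. The $J=|D|+1$ sets $S_j$ are nonempty and nested, so two consecutive ones coincide. Hence there is a least $j<J$ with $a_{j+1}^2\le2a_j$.

We have $2a_1>n^{-1/2}$, and $a_{i+1}>\sqrt{2a_i}$ for $i<j$. By induction, $2a_j>n^{-1/2^j}$.

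The set $S_{j+1}\cap Q_j$ pins every face of $\operatorname{supp}S_j$. By (F2) it contains a die $d$ with $\Gamma|\mathbb E_dg|\ge a_j$. Both $d$ and $d^*$ lie in $S_{j+1}$, so $\mathbb E_dg^2$ and $v$ are at most $a_{j+1}^2\le2a_j$. Finally, $d\in Q_j$ gives the bound on $q_d$ and also $\gamma/q_d\le n^{-1/2^j}<2a_j$. ∎

### 5.2 Two opposing strategies

Fix $0<\kappa\le1/(4\Gamma)$. By backward induction on words $w$ of faces, we define numbers $M(w)\in[-1,1]$ and two strategies $\sigma_+,\sigma_-$. On $F^n$ put $M=f$. For $w\in F^{t-1}$ put
$$u(x)=M(wx),\qquad\mu=\mathbb E_{d_t^*}u,\qquad g=u-\mu,\qquad v=v(w)=\mathbb E_{d_t^*}g^2\le1 .$$

If $v\le1/(2n)$, call $w$ *passive*. Set $M(w)=\mu$, and let both strategies roll $d_t^*$.

Otherwise call $w$ *active*. Take $d$ from Lemma 5.1 and put $\theta=\kappa v/|\mathbb E_dg|$. That lemma gives
$$\theta\le2\Gamma\kappa\le\tfrac12,\qquad\theta\,\mathbb E_dg^2\le\tfrac v2,\qquad\theta\le\frac{2\Gamma\kappa\,q_d}{\gamma}\,v.\tag{5}$$
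Consider two moves. The first rolls $d_t^*$. The second *substitutes* $d$ with probability $\theta$ and rolls $d_t^*$ otherwise. The means of $u$ under these moves are $\mu$ and $\mu+e$, where $|e|=\kappa v$. Set $M(w)=\mu+e/2$. Let $\sigma_+$ take the move with the larger mean, and $\sigma_-$ the other one.

**Lemma 5.2.** *One of the two strategies satisfies $|\mathbb Ef|\ge\kappa/8$. Under either strategy, and from any history, the expected number of future substitutions of a die $d$ is at most $10\Gamma\kappa q_d/\gamma$.*

*Proof.* At a passive word, $M$ has conditional drift $0$, and $M^2$ has conditional drift $v\in[0,1/(2n)]$.

At an active word, $M$ has drift $\pm\kappa v/2$ under $\sigma_\pm$. Under either move, (5) gives $\mathbb Eg^2\in[v/2,3v/2]$. The drift of $M^2$ is
$$\mathbb Eu^2-(\mu+e/2)^2=\mathbb Eg^2\pm\mu e-e^2/4 .$$
Since $|\mu|\le1$ and $|e|\le v/4\le1/4$, this lies in $[v/5,\,2v]$.

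Let $\Sigma$ be the sum of $v(w)$ over the active words visited, and let $M_0$ be the value of $M$ at the empty word. Since $f^2=1$, under either strategy
$$1\le M_0^2+2\,\mathbb E\Sigma+\tfrac12 .$$
Also $\mathbb E^{\sigma_\pm}f=M_0\pm\frac\kappa2\mathbb E^{\sigma_\pm}\Sigma$. Choosing the sign to agree with that of $M_0$ gives
$$|\mathbb Ef|\ge|M_0|+\frac\kappa4\Big(\frac12-M_0^2\Big)\ge\frac\kappa8 .$$

Finally, $M^2\in[0,1]$, its drift is always nonnegative, and it is at least $v/5$ at active words. So the expected future part of $\Sigma$ is at most $5$ from any history. The last inequality in (5) gives the second claim. ∎

### 5.3 Meeting the budget

Take the strategy given by Lemma 5.2. Let $N_d$ count the substitutions of $d$, and put $b_d=\delta q_d/(2|D|)$. By Lemma 5.1, for large $n$ we have $b_d\ge2$ for every die that is ever substituted.

Conditioning on the earlier member of each pair of substitutions gives $\mathbb E\binom{N_d}{2}\le(10\Gamma\kappa q_d/\gamma)^2$. The event $N_d>b_d$ implies $\binom{N_d}2\ge b_d^2/4$. Therefore
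$$\mathbb P(N_d>b_d\text{ for some }d)\le\frac{1600\,\Gamma^2|D|^3\kappa^2}{(\gamma\delta)^2}.$$
With $\kappa=(\gamma\delta)^2/(51200\,\Gamma^2|D|^3)$, this probability is at most $\kappa/32$.

Modify the strategy as follows: as soon as a substitution would make some $N_d$ exceed $b_d$, follow the schedule for the rest of the play. The total cost is then at most
$$(1-\delta/2)B+\sum_db_d\,c(d)\le B,$$
so the modified strategy is admissible. The modification changes $\mathbb Ef$ by at most $\kappa/16$. Hence $\operatorname{err}(n,B)\ge\kappa/16$. ∎

## 6. Special cases and thresholds

### 6.1 Partial information without costs

**Corollary 6.1.** *Without costs, extraction is possible if and only if $K=\emptyset$, that is, if and only if the transparent dice satisfy the hereditary nonzero kernel condition.*

*Proof.* All quotas equal $n$, so $Q_j=T$ and $S_1=K$. The system $L(\lambda)$ is solvable exactly when $K\ne\emptyset$. Apply Theorem 3.1 with $\delta=1/2$ and $\gamma$ arbitrarily small. ∎

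This settles the second example of the introduction, since a single fair coin pins no face.

### 6.2 Linear budgets

**Corollary 6.2.** *Let $\beta\in\mathbb R_{>0}^m$, and let*
$$\rho=\min_\pi\ \max_i\ \frac1{\beta_i}\sum_{d\in K}\pi_d\,c(d)_i,$$
*where $\pi$ ranges over distributions on $K$ and $\rho=\infty$ if $K=\emptyset$. The budget $\beta n$ permits extraction if $\rho>1$, and does not if $\rho<1$.*

*Proof.* All quotas are $\Theta(n)$. So for every $\gamma$ and all large $n$ we have $Q_j=T$ and $S_1=K$. The system $L(\lambda)$ is then solvable exactly when $\lambda\ge\rho$. ∎

### 6.3 Sublinear budgets

**Corollary 6.3.** *Suppose every component of $B(n)$ is $o(n)$. Then $B(n)$ permits extraction if and only if, for every $\gamma\in(0,1]$ and all sufficiently large $n$, no slow die is free.*

*Proof.* For large $n$, each of $L(1/2)$ and $L(3/2)$ is solvable exactly when $S_1$ contains a free die. Apply Theorem 3.1 with $\delta=1/2$. ∎

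**Theorem 6.4.** *Let there be one resource, with budget $b(n)=o(n)$. Let $K_0$ be the set of free dice in the core, and let $k$ be its depth. Then $b(n)$ permits extraction if and only if $k<\infty$ and $b(n)=o(n^{1/2^k})$.*

*Proof.* Let $G$ be the set of free transparent dice. Then $K_0=G\cap K$, and $G\subseteq Q_j$ for all $j$. We verify the condition of Corollary 6.3.

Suppose that $k<\infty$ and $b(n)=o(n^{1/2^k})$, and fix $\gamma$. For large $n$ we have $Q_j=G$ for $1\le j\le k$. Since $k\le|K|$, we have $J-k-1\ge|T|-|K|$. Hence
$$S_{k+1}\subseteq\operatorname{cl}^{J-k-1}(T)=K,$$
and in particular $S_{k+1}\cap G\subseteq K_0^0$. If $j\le k$ and $S_{j+1}\cap G\subseteq K_0^i$, then $S_j\cap G\subseteq K_0\cap\operatorname{cl}(K_0^i)=K_0^{i+1}$. Thus $S_1\cap G\subseteq K_0^k=\emptyset$.

If $k=\infty$, the nonempty set $K_0^\infty\subseteq\operatorname{cl}(K_0^\infty)$ is contained in every $S_j$. So some slow die is free.

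Finally, suppose that $k<\infty$ and $b(n)\ne o(n^{1/2^k})$. Then $k\ge1$. For some $\gamma$ and infinitely many $n$, we have $Q_j=T$ for all $j\ge k$, and hence $K_0^0\subseteq K\subseteq S_k$. If $K_0^i\subseteq S_{j+1}$, then $K_0^{i+1}\subseteq\operatorname{cl}(K_0^i)\subseteq S_j$. Thus $S_1$ contains the nonempty set $K_0^{k-1}$. ∎

**Example 6.5 (Every depth occurs).** Depth $0$ occurs whenever the core has no free die. For $k\ge1$, take the faces $\pm1,\dots,\pm k$ and the following transparent dice.

- The free die of level $k$ is uniform on $\{+k,-k\}$.
- For each $j<k$ there are two free dice of level $j$. Both show $+j$ and $-j$ with probability $1/4$ each. With the remaining probability $1/2$, one shows $+(j+1)$ and the other shows $-(j+1)$.
- Every face can be dictated at cost $1$.

The dictating dice pin all faces, so $K=D$. Let $H_j$ consist of the free dice of levels at least $j$. Its span contains $\mathbf 1_{+i}-\mathbf 1_{-i}$ for $j<i\le k$, and it contains $\mathbf 1_{+k}+\mathbf 1_{-k}$. By downward induction, $H_j$ pins $\pm i$ for all $i>j$. It pins no other face, because $\mathbf 1_{+j}-\mathbf 1_{-j}$ is orthogonal to its span and the faces $\pm i$ with $i<j$ do not occur.

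Hence $K_0^i=H_{i+1}$, the depth is $k$, and the threshold is $n^{1/2^k}$. The case $k=1$ is the source of [LLS89], and $k=2$ is the running example. △

## 7. The critical rate

Consider one resource and the budget $\beta n$. If $K=\emptyset$, extraction is always possible. Otherwise put
$$\beta_*=\min_{d\in K}c(d),\qquad K_*=\{d\in K:c(d)=\beta_*\}.$$
At $\beta=\beta_*$ there is a new difficulty. If some die outside the core costs less than $\beta_*$, the adversary can roll expensive dice linearly often at the start and repay at the end. We counter this with phases of rapidly decreasing length. Each phase has little influence on the output, and a debt large enough to corrupt a phase is too large to be repaid after it.

**Theorem 7.1.** *Let $K\ne\emptyset$ and $\beta\ge0$. The budget $\beta n$ permits extraction if and only if either $\beta<\beta_*$, or $\beta=\beta_*$ and $K_*$ has finite depth. If $K_*$ has finite depth, then every budget $\beta_*n+n^{o(1)}$ permits extraction.*

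*Proof.* For $\beta\ne\beta_*$, use Corollary 6.2 and monotonicity in the budget. Suppose that $\beta=\beta_*$ and $K_*$ has infinite depth. All strategies that use only $K_*$ are admissible, and the type with dice $K_*$ has a nonempty core. So Corollary 6.1 rules out extraction.

Now let $K_*$ have finite depth, and let the budget be $\beta_*n+n^{o(1)}$. Fix $\varepsilon\in(0,1/10]$ and $\ell=\lceil\varepsilon^{-3}\rceil$. Asymptotic notation refers to $n\to\infty$ with $\varepsilon$ fixed, uniformly over admissible strategies.

**The walk.** Put $p=2^J$, $\Lambda=\ln n$, $r_i=\lfloor n^{p^{-i}}\rfloor$ and $t_i=n-r_i$. For $1\le i\le\ell$, *phase $i$* consists of the rounds $t_{i-1}<t\le t_i$. Its length is $n_i=(1+o(1))r_i^{\,p}$. Let $b_i=\lceil r_i^{3/2}\rceil$, so that $b_i=o(n_i)$.

Take $\psi_0$ from Lemma 4.1 with all $Q_j=T$ and $N=(\ln n)^{2p}$. It vanishes on $\operatorname{supp}K$, and $\|\psi_0\|\le2(\ln n)^{-3}$. For $d\in T\setminus K$,
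$$|\mathbb E_d\psi_0|\le(C_1/\Lambda)\,\mathbb E_d\psi_0^2,\qquad\mathbb E_d\psi_0^2\ge(\ln n)^{-2p}/C_1 .$$

For $i\ge1$, take $\psi_i$ from Lemma 4.1 with all $Q_j=K_*$ and $N=n_i$. In this case $S_1\cap K_*=K_*^{J-1}=\emptyset$. So for every $d\in K_*$,
$$|\mathbb E_d\psi_i|\le(C_1/\Lambda)\,\mathbb E_d\psi_i^2,\qquad\mathbb E_d\psi_i^2\ge\Lambda^2/(C_1n_i).\tag{6}$$
Moreover, $\|\psi_i\|=O(r_i^{-2}\ln n)$, so $b_i\|\psi_i\|=o(1)$.

The walk is $Z=W^0+W^1+\dots+W^\ell$, with all components starting at $0$. In a round $t$ with $|Z_{t-1}|<1$, add $h_t\psi_0(x_t)$ to $W^0$. If this round belongs to phase $i$ and $|W^i_{t-1}|<\varepsilon$, also add $h_t\psi_i(x_t)$ to $W^i$. This is a walk rule with step bound $o(1)$. For large $n$,
$$|Z_t|\le1+\varepsilon,\qquad|W^i_t|\le2\varepsilon\ \ (i\ge1),\qquad|W^0_t|\le2+2\varepsilon\ell .$$
Take the masks and $f$ from Lemma 4.3.

**Few rolls lie outside the core.** Let $X^0$ be $W^0$ stopped at $\tau$. Apply Lemma 4.2 with $e_d=\|\psi_0\|$ for opaque dice and $e_d=0$ otherwise. We get $V(X^0)=O(1)$ and $\Delta(X^0)=o(1)$.

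The bound on $V(X^0)$, together with Lemma 4.3, shows that the expected number of rolls outside $K$ up to time $\tau$ is $O((\ln n)^{2p})$. Let $\Omega$ be the event that this number is at most $n_*=(\ln n)^{2p+1}$. Then $\mathbb P(\Omega)=1-o(1)$.

**At most one phase is spoiled.** Call phase $i$ *spoiled* if at least $b_i$ of its rolls up to time $\tau$ lie outside $K_*$.

Suppose that $\Omega$ occurs and $t_i\le\tau$. Measure costs relative to $\beta_*$, so that the total over all $n$ rounds is at most $n^{o(1)}$. Rolls in $K_*$ contribute $0$, and each roll in $K\setminus K_*$ contributes at least a positive constant. At most $n_*+r_i$ rolls are outside $K$ or later than $t_i$, and each of them contributes at least $-\beta_*$. So only $O(r_i)<b_i$ of the first $t_i$ rolls lie outside $K_*$, and phase $i$ is not spoiled.

Hence, on $\Omega$, only a phase with $t_{i-1}<\tau<t_i$ can be spoiled.

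**The bias is small.** For $i\ge1$, let $X^i$ be $W^i$ stopped at $\tau$ or immediately after the $b_i$-th roll of phase $i$ outside $K_*$, whichever comes first. Apply Lemma 4.2 with $e_d=\|\psi_i\|$ for $d\notin K_*$ and $e_d=0$ otherwise. By (6), we get $V(X^i)=O(1)$ and $\Delta(X^i)=o(1)$.

The process $X=\sum_{i=0}^\ell X^i$ is bounded by a constant and has $\Delta(X)=o(1)$. If phase $i$ is not spoiled, then $X^i_n=W^i_\tau$. So $|X_n-Z_\tau|\le4\varepsilon$ on $\Omega$. It follows that
$$|\mathbb EZ_\tau|\le4\varepsilon+o(1),\qquad\mathbb EX_n^2\le(1+5\varepsilon)^2+o(1).\tag{7}$$

**The walk finishes.** On $U\cap\Omega$ no phase is spoiled. If in addition $|X^i_n|<\varepsilon$, then $X^i$ was updated throughout phase $i$, which contains at least $n_i/2$ rolls of $K_*$. By (6), the conditional second moments of its increments then sum to at least $\Lambda^2/(2C_1)$. Since $V(X^i)=O(1)$ and $\Lambda\to\infty$, this has probability $o(1)$. Therefore
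$$\mathbb E(X_n^i)^2\ge\varepsilon^2\,\mathbb P(U)-o(1)\qquad(1\le i\le\ell).$$

In a round that uses a die of $K_*$, the process $X^0$ stays fixed and at most one other $X^i$ moves. All remaining rounds together contribute at most $b_i\|\psi_i\|^2=o(1)$ to $V(X^i)$ for $i\ge1$. Hence $\sum_{i\ge1}V(X^i)\le V(X)+o(1)$. By (3) and (7),
$$\ell\varepsilon^2\,\mathbb P(U)\le\sum_{i\ge1}\mathbb E(X^i_n)^2+o(1)\le\mathbb EX_n^2+o(1)\le3 .$$
So $\mathbb P(U)\le3\varepsilon$, and Lemma 4.3 gives $|\mathbb Ef|\le10\varepsilon+o(1)$. As $\varepsilon$ was arbitrary, the error tends to zero. ∎

## 8. Conclusion

We have characterized one-bit extraction from generalized Santha–Vazirani sources under the cost and information restrictions proposed in [BEG17]. The table lists the cases in which the characterization is exact. Each row allows arbitrary signals.

| Budget | Extraction is possible if and only if | Reference |
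|---|---|---|
| No costs | $K=\emptyset$ | Cor. 6.1 |
| Several resources, $B(n)=o(n)$ | for every $\gamma$, eventually no slow die is free | Cor. 6.3 |
| One resource, $b(n)=o(n)$ | $K_0$ has finite depth $k$ and $b(n)=o(n^{1/2^k})$ | Thm. 6.4 |
| One resource, $\beta n$, $K\neq\emptyset$ | $\beta<\beta_*$, or $\beta=\beta_*$ and $K_*$ has finite depth | Thm. 7.1 |

Three questions remain.

1. With several resources, we do not decide budgets that lie within the factor $1\pm\delta$ left by Theorem 3.1, such as the case $\rho=1$ of Corollary 6.2.
2. Suppose that $K_*$ has finite depth $k$. If no die is cheaper than $\beta_*$, subtracting $\beta_*$ from all costs and applying Theorem 6.4 shows that the tolerable excess over $\beta_*n$ is exactly $o(n^{1/2^k})$. If a cheaper die exists, we know only that an excess of $n^{o(1)}$ is tolerable and, by restricting the adversary to $K$, that an excess of order $n^{1/2^k}$ is not.
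3. When opaque dice are present, our masks come from the probabilistic method. An explicit construction would be desirable.

## References

[BBEG18] S. Beigi, A. Bogdanov, O. Etesami and S. Guo. Optimal deterministic extractors for generalized Santha–Vazirani sources. *APPROX/RANDOM*, 2018. Theorem numbering follows arXiv:1709.03053.

[BEG17] S. Beigi, O. Etesami and A. Gohari. Deterministic randomness extraction from generalized and distributed Santha–Vazirani sources. *SIAM J. Comput.* 46(1), 2017. Section numbering follows arXiv:1412.6641.

[BGZ16] I. Bentov, A. Gabizon and D. Zuckerman. Bitcoin beacon. arXiv:1605.04559, 2016.

[Dod01] Y. Dodis. New imperfect random source with applications to coin-flipping. *ICALP*, 2001.

[HK20] I. Haitner and Y. Karidi-Heller. A tight lower bound on adaptively secure full-information coin flip. *FOCS*, 2020.

[KKR18] Y. T. Kalai, I. Komargodski and R. Raz. A lower bound for adaptively-secure collective coin-flipping protocols. *DISC*, 2018.

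[KRVZ11] J. Kamp, A. Rao, S. Vadhan and D. Zuckerman. Deterministic extractors for small-space sources. *J. Comput. Syst. Sci.* 77(1), 2011.

[LLS89] D. Lichtenstein, N. Linial and M. Saks. Some extremal problems arising from discrete control processes. *Combinatorica* 9(3), 1989.

[PCS11] H. Palaiyanur, C. Chang and A. Sahai. The source coding game with a cheating switcher. *IEEE Trans. Inf. Theory* 57(7), 2011.

[SV86] M. Santha and U. V. Vazirani. Generating quasi-random sequences from semi-random sources. *J. Comput. Syst. Sci.* 33(1), 1986.
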